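\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf WHEN IS THE ACTION OF THE BIHERMITIAN SIGMA MODEL\\ BRST EXACT UP TO A TOPOLOGICAL TERM?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
The action of the biHermitian $A$ and $B$ sigma models of Kapustin and Li is expected to be, on shell, a BRST variation plus a topological term. This is known for vanishing flux, for generalized Calabi--Yau structures of type $0$ and, patch by patch, for commuting complex structures. We give a necessary and sufficient condition valid for every biHermitian target, together with an explicit gauge fermion. The condition holds for all compact anomaly free targets of real dimension at most six. In the presence of type jumping it sometimes holds and sometimes fails, and it can fail even locally.

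\medskip\noindent
Keywords: Topological Sigma Model, BRST Cohomology, Generalized Kaehler Geometry.

\section{Introduction}

Witten obtained the $A$ and $B$ topological sigma models by twisting the $(2,2)$ supersymmetric sigma model with Kaehler target \cite{Witten}. The standard way of seeing on which data such a theory depends is to write its action as
\begin{equation}\label{split}
S\approx s\Psi+S_{\rm top}.
\end{equation}
Here $s$ is the BRST operator, $\Psi$ is a gauge fermion, $S_{\rm top}$ is unchanged by continuous deformations of the fields, and $\approx$ is equality on shell.

A general $(2,2)$ sigma model has a biHermitian target $(M,g,H,K_\pm)$ \cite{GHR}, that is, a twisted generalized Kaehler structure $(\mathcal J_1,\mathcal J_2)$ \cite{Gu}. Kapustin and Li defined its two twists \cite{KL}. They found that the $B$ twist is consistent at the quantum level when $\mathcal J_1$ has a global closed pure spinor. We call such targets \emph{anomaly free}. The following is known about \eqref{split}.

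\smallskip\noindent
{\it a}) Zucchini wrote down the twisted action and its symmetries \cite{Z}. He proved \eqref{split} for $H=0$ and for anomaly free targets on which $\mathcal J_1$ has type $0$, and left the general case open. Chuang independently derived an expression whose pull--back term is in general not closed \cite{Chuang}.

\noindent
{\it b}) Hull, Lindstr\"om, Melo dos Santos, von Unge and Zabzine obtained \eqref{split} for commuting $K_\pm$ \cite{Hull}. Their $\Psi$ is built from a local potential and their $S_{\rm top}$ is a flat gerbe term. They expected the result to extend to all targets.

\noindent
{\it c}) Topological field theories have been attached to generalized complex structures by Hamiltonian and Batalin--Vilkovisky methods \cite{BLPZ,Pestun,CQZ}. These constructions do not decide whether \eqref{split} holds.

\smallskip
In this paper we determine exactly when \eqref{split} holds. Our results are the following.

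\smallskip\noindent
{\it d}) Whenever $H=dC$, the action is, up to a BRST variation and a topological term, the second descendant of a Lie algebroid cocycle $\Theta_C$ of $\mathcal J_1$.

\noindent
{\it e}) Relation \eqref{split} holds if and only if $H$ is exact and, for some primitive $C$, the cocycle $\Theta_C$ is a coboundary up to parallel $(0,2)$--forms (Theorem \ref{T1}). Nothing is assumed about the type of $\mathcal J_1$, the commutator of the $K_\pm$ or the shape of $\Psi$.

\noindent
{\it f}) This condition is met by every compact anomaly free target of real dimension at most six. It is also met by compact anomaly free targets of any dimension if, for instance, one of the $K_\pm$ admits a Kaehler metric. In these cases the type cannot jump (Theorem \ref{T2}).

\noindent
{\it g}) For the biHermitian structures on $\mathbb{CP}^2$ defined by a cubic curve, \eqref{split} holds exactly when the curve is singular and has no node. There are non compact anomaly free targets on which it fails even locally (Theorem \ref{T3}).

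\smallskip
The cocycle $\Theta_C$ is Courant's canonical $2$--form on a Dirac structure \cite{Courant}. Its class has been used in \cite{CLKRS} as an obstruction to variational principles in mechanics. The proof of {\it f}) rests on Gualtieri's Hodge theory \cite{GuH}. Related work on closed pure spinors includes \cite{AFSU}, where both $\mathcal J_1$ and $\mathcal J_2$ have one, and \cite{BCG}, which treats type $1$ without a metric. All our statements about the action are classical. We do not know whether {\it f}) extends to all compact anomaly free targets of higher dimension.

Sects. 2 and 3 fix the geometry and the model. Sect. 4 proves {\it d}), sect. 5 proves {\it e}), sect. 6 proves {\it f}) and sect. 7 proves {\it g}). Two longer calculations are placed in the appendices. We treat the $B$ model only. The $A$ model follows by $K_+\to-K_+$, which replaces $\mathcal J_1$ by $\pm\mathcal J_2$.

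\section{BiHermitian geometry}

Let $M$ be connected, of real dimension $2n$. We use the conventions of \cite{Z}. The metric $g$ is Hermitian for both complex structures $K_\pm$, the real $3$--form $H$ is closed, and $\nabla^\pm K_\pm=0$. The connections $\nabla^\pm$ have coefficients
\begin{equation}
\Gamma_\pm{}^a{}_{bc}=\Gamma^a{}_{bc}\pm\tfrac12H^a{}_{bc},
\end{equation}
where $b$ is the direction of differentiation. The form $H$ has no $(3,0)$ or $(0,3)$ part for either $K_\pm$. We write $\Lambda_\pm$, $\overline\Lambda_\pm$ for the projectors on $T^{10}_\pm$, $T^{01}_\pm$. Other forms are complex valued.

The $-i$ eigenbundle of $\mathcal J_1$ is
\begin{equation}
L=L_+\oplus L_-,\qquad L_\pm=\{X\pm gX:\ X\in T^{01}_\pm\}.
\end{equation}
It is a Lie algebroid under the $H$ twisted Courant bracket, with anchor $\pi(X+\xi)=X$ and differential $d_L$. The $L_\pm$ are subalgebroids isomorphic to $T_\pm^{01}$. The type of $\mathcal J_1$ at a point is the codimension of $\Delta=\pi(L)=T^{01}_++T^{01}_-$.

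The bundle $L$ annihilates a locally defined pure spinor $\phi$ under the action $(X+\xi)\cdot\phi=i_X\phi+\xi\wedge\phi$. At a point of type $k$ one has $\phi=\Omega\wedge e^B$, with $\Omega$ a decomposable $k$--form. The target is anomaly free if $\phi$ can be chosen globally, without zeros, and with $d_H\phi=0$, where $d_H=d-H\wedge$. For these facts see \cite{Gu}.

Suppose that $H=dC$. Then $L_C=\{X+\xi+i_XC:\ X+\xi\in L\}$ is closed under the untwisted bracket and is isomorphic to $L$. Its pure spinor is $e^{-C}\wedge\phi$. Its canonical $2$--cocycle, viewed on $L$, is
\begin{equation}\label{Theta}
\Theta_C(X+\xi,Y+\zeta)=\xi(Y)+C(X,Y).
\end{equation}
Since $\Theta_{C+B}=\Theta_C+\pi^*B$, the class of $\Theta_C$ in $H^2(L)/\pi^*H^2(M,\mathbb C)$ depends only on $H$ and $\mathcal J_1$. We shall use the implication
\begin{equation}\label{homog}
\phi=\Omega\wedge e^C,\ \ \Omega\ \text{homogeneous}\quad\Longrightarrow\quad\Theta_C=0 .
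\end{equation}
Indeed, the vector and covector parts of an element of $L_C$ then annihilate $\Omega$ separately. They therefore both lie in $L_C$, which is isotropic.

Finally, let $\mathcal P$ be the space of cochains $\kappa=\kappa_++\kappa_-$ in which $\kappa_\pm$ is a $\nabla^\pm$ parallel section of $\wedge^2(T^{01}_\pm)^*\cong\wedge^2L_\pm^*$. It is zero unless the holonomy of $\nabla^+$ or $\nabla^-$ fixes a non zero $(0,2)$--form.

\section{The biHermitian $B$ sigma model}

Put $\partial_+=\partial_z$ and $\partial_-=\partial_{\bar z}$ on the world sheet $\Sigma$. The fields are a map $x:\Sigma\to M$, odd scalars $\chi_\pm$ valued in $T_\pm^{01}$, an odd $(1,0)$--form $\psi_+$ valued in $T_+^{10}$, and an odd $(0,1)$--form $\psi_-$ valued in $T^{10}_-$. The $\chi_\pm$ have ghost number $1$ and the $\psi_\pm$ have ghost number $-1$. We set $\chi=\chi_++\chi_-$. Our $\chi_\pm$, $\psi_\pm$ and the operators $h_\pm$ below are the $i\overline\chi_\pm$, $-\psi_\pm$ and $ih_{t\pm}$ of \cite{Z}, with $dz$ and $d\bar z$ stripped off.

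Arguments of tensors are multiplied in the order written, so that $g(\xi,\eta)=g_{ab}(x)\xi^a\eta^b$. We put $H^\sharp(\xi,\eta)^a=H^a{}_{bc}\xi^b\eta^c$. For a derivation $\mathsf a$ we put $\nabla^\pm_{\mathsf a}\xi^a=\mathsf a\xi^a+\Gamma_\pm{}^a{}_{bc}(\mathsf ax^b)\xi^c$.

The action is $S=\int d^2z\,\ell$, with
\begin{align}\label{lag}
\ell={}&\tfrac12(g+b)(\partial_+x,\partial_-x)-g(\psi_+,\nabla^+_{\partial_-}\chi_+)-g(\psi_-,\nabla^-_{\partial_+}\chi_-)\\
&-R_+(\chi_+,\psi_+,\chi_-,\psi_-).\nonumber
\end{align}
Here $R_+$ is the curvature of $\nabla^+$, and $b$ is a possibly only locally defined primitive of $H$.

The four supersymmetries become odd derivations $s_\pm$, $h_\pm$, and $s=s_++s_-$. They act by
\begin{subequations}\label{vars}
\begin{align}
&s_\pm x=\chi_\pm,\qquad h_\pm x=\psi_\pm,\qquad s_\pm\chi_\pm=0,\\
&\nabla^\pm_{s_\pm}\psi_\pm=\Lambda_\pm\big(\partial_\pm x\pm H^\sharp(\chi_\pm,\psi_\pm)\big),\\
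&\nabla^\pm_{h_\pm}\chi_\pm=\overline\Lambda_\pm\big(\partial_\pm x\pm H^\sharp(\chi_\pm,\psi_\pm)\big),\\
&\nabla^\pm_{s_\mp}\chi_\pm=\nabla^\pm_{s_\mp}\psi_\pm=\nabla^\pm_{h_\mp}\chi_\pm=\nabla^\pm_{h_\mp}\psi_\pm=0.
\end{align}
\end{subequations}

Let $\mathcal F$ be the algebra of local composite fields. Its elements are polynomial in the fermions and in the derivatives of all fields, with smooth coefficients globally defined on $M$. It is graded by ghost number and by weight: $\partial_+,\psi_+$ have weight $(1,0)$ and $\partial_-,\psi_-$ have weight $(0,1)$. Let $\mathcal E$ be the ideal generated by the field equations and their derivatives. The symbol $\approx$ means equality modulo $\mathcal E$.

We apply $h_+$ only in weights $(0,q)$ and $h_-$ only in weights $(p,0)$. With this understanding, $s$ and $h_\pm$ preserve $\mathcal E$, and \cite[app. B]{Z}
\begin{equation}\label{alg}
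s^2\approx0,\qquad sh_\pm+h_\pm s\approx\partial_\pm,\qquad h_+h_-+h_-h_+\approx0 .
\end{equation}

We identify a $j$--cochain $v$ of $L$ with the composite field $v(\chi,\dots,\chi)/j!$. Then $s$ becomes $d_L$ \cite{KL}, and $s_\pm$ become the components of $d_L$ for the splitting $L=L_+\oplus L_-$. In particular,
\begin{equation}
\Theta_C=g(\chi_+,\chi_-)+\tfrac12C(\chi,\chi),\qquad s\Theta_C=0 .
\end{equation}

We can now say precisely what \eqref{split} means. The model \emph{splits} if there are $\Psi\in\mathcal F$ of ghost number $-1$ and $e\in\mathcal E$ such that the Euler--Lagrange expressions of $\ell-s\Psi-e$ vanish identically. The integral of this density is $S_{\rm top}$. The definition covers the strictly topological actions of \cite{Z}, which are integrals of closed $2$--forms, as well as flat gerbe terms. From now on $\Psi$ denotes the density of the gauge fermion.

\section{The action is a descendant}

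Let $dC=H$, and set
\begin{equation}
E=g+C,\qquad J(\xi)=C(\xi,\chi)+g(\xi,\chi_--\chi_+).
\end{equation}
In appendix A we derive from \eqref{vars} the off shell identities
\begin{subequations}\label{ids}
\begin{align}
h_+\Theta_C&=J(\partial_+x)-sJ(\psi_+),\label{id1}\\
h_-J(\partial_+x)&=E(\partial_+x,\partial_-x)-2g(\psi_-,\nabla^-_{\partial_+}\chi_-)\label{id2}\\
&\qquad-sE(\partial_+x,\psi_-)+\partial_+J(\psi_-).\nonumber
\end{align}
\end{subequations}
The density $\ell$ is linear in $\psi_+$ and contains no derivative of it. So the terms containing $\psi_+$, the curvature term among them, add up to an element of $\mathcal E$. Hence
\begin{equation}
2\ell\approx(b-C)(\partial_+x,\partial_-x)+E(\partial_+x,\partial_-x)-2g(\psi_-,\nabla^-_{\partial_+}\chi_-).
\end{equation}
We insert \eqref{id2}, then \eqref{id1}, and move $s$ past $h_-$ by \eqref{alg}. This gives
\begin{align}\label{master}
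2\ell\approx{}&(b-C)(\partial_+x,\partial_-x)+h_-h_+\Theta_C\\
&+s\big[E(\partial_+x,\psi_-)-h_-J(\psi_+)\big]+\partial_-J(\psi_+)-\partial_+J(\psi_-).\nonumber
\end{align}
The form $b-C$ is closed, so the first term is topological. The second term is the $2$--form descendant of the observable $\Theta_C$. No tensor has been inverted, and \eqref{master} is smooth across the loci where the type jumps.

The appearance of $\Theta_C$ has a simple explanation. Multiplying the action by $\lambda$ rescales $(g,H,C)$ and sends $X+\xi\in L_C$ to $X+\lambda\xi$. The cocycle $\Theta_C$ is the derivative of this deformation at $\lambda=1$.

\section{When the biHermitian models split}

\begin{theorem}\label{T1}
The biHermitian $B$ model splits if and only if there are a $2$--form $C$ on $M$, a $1$--cochain $u$ of $L$ and $\kappa\in\mathcal P$ such that
\begin{equation}\label{crit}
dC=H,\qquad \Theta_C=d_Lu+\kappa .
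\end{equation}
In that case one may take
\begin{subequations}\label{sol}
\begin{align}
\Psi&=\tfrac12\big[E(\partial_+x,\psi_-)+h_-\big(h_+u-J(\psi_+)\big)\big],\\
S_{\rm top}&=\tfrac12\int_\Sigma d^2z\,(b-C)(\partial_+x,\partial_-x).
\end{align}
\end{subequations}
\end{theorem}

\emph{Sufficiency.} By (\ref{vars}d) and parallelism, $h_-\kappa_+=h_+\kappa_-=0$. So $h_-h_+\kappa\approx0$ by \eqref{alg}. Again by \eqref{alg},
\begin{equation}
h_-h_+su\approx sh_-h_+u+\partial_+h_-u-\partial_-h_+u .
\end{equation}
Substituting in \eqref{master} gives \eqref{sol}.

\medskip
\emph{Necessity.} Suppose that $\ell-s\Psi-e$ has vanishing Euler--Lagrange expressions. We may project on weight $(1,1)$ and ghost number $0$.

We first find $C$. The part of this density of degree $r>0$ in the fermions equals, up to a total derivative, $1/r$ times the sum of each fermion multiplied by its Euler--Lagrange expression. It is thus a total derivative. After an integration by parts, the bosonic part is $\frac12(b-C)(\partial_+x,\partial_-x)$ for a global tensor $C$. The second order terms of its Euler--Lagrange expression vanish only if $C$ is antisymmetric. The remaining terms vanish only if $dC=H$.

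Comparison with \eqref{master} now shows that
\begin{equation}
h_-h_+\Theta_C\approx s\Psi'+\partial_-k_+-\partial_+k_- ,
\end{equation}
where $\Psi',k_\pm\in\mathcal F$, and $k_+$, $k_-$ have ghost number $0$ and weights $(1,0)$, $(0,1)$. We apply $s$ and use \eqref{alg}. The fields $j_\pm=h_\pm\Theta_C-sk_\pm$ then satisfy
\begin{equation}\label{current}
\partial_-j_+\approx\partial_+j_-,\qquad sj_\pm\approx\partial_\pm\Theta_C .
\end{equation}

We next solve the first of these equations. The fields $j_\pm$ have ghost number $1$, and the equation of motion of $\psi_\mp$ eliminates $\partial_\pm\chi_\mp$. Therefore
\begin{equation}\label{jform}
j_\pm\approx u_\pm(\nabla^\pm_{\partial_\pm}\chi_\pm)+\alpha_\pm(\partial_\pm x,\chi_\pm)+\beta_\pm(\partial_\pm x,\chi_\mp)+\tau_\pm(\psi_\pm,\chi,\chi)
\end{equation}
for some tensors $u_\pm,\alpha_\pm,\beta_\pm,\tau_\pm$. In the last term each $\chi$ stands for either of $\chi_\pm$. Put $u=u_+(\chi_+)+u_-(\chi_-)$. We replace $j_\pm$ by $j_\pm-\partial_\pm u$ and $\Theta_C$ by $\Theta'=\Theta_C-su$. This preserves \eqref{current} and removes the first term of \eqref{jform}.

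Now work modulo $\mathcal E$ and modulo the $\psi_\pm$ and their derivatives. The field equations reduce to
\begin{equation}\label{red}
\nabla^+_{\partial_-}\partial_+x=\nabla^-_{\partial_+}\partial_-x=0,\qquad\nabla^\pm_{\partial_\mp}\chi_\pm=0 .
\end{equation}
In weights up to $(1,1)$, these equations and their derivatives just solve for $\partial_+\partial_-x$, $\partial_\mp\chi_\pm$ and $\partial_+\partial_-\chi_\pm$. So $\partial_\pm x$, $\chi_\pm$ and $\nabla^\pm_{\partial_\pm}\chi_\pm$ remain independent variables.

In $\partial_-j_+-\partial_+j_-$, the only terms containing a differentiated $\chi$ are
\[
\beta_+(\partial_+x,\nabla^-_{\partial_-}\chi_-)-\beta_-(\partial_-x,\nabla^+_{\partial_+}\chi_+).
\]
Hence $\beta_\pm=0$. By \eqref{red}, what is left is
\[
(\nabla^+_{\partial_-x}\alpha_+)(\partial_+x,\chi_+)-(\nabla^-_{\partial_+x}\alpha_-)(\partial_-x,\chi_-).
\]
Hence $\nabla^\pm\alpha_\pm=0$.

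We turn to the second equation of \eqref{current}. Write
\[
\Theta'=\tfrac12\kappa_+(\chi_+,\chi_+)+\mu(\chi_+,\chi_-)+\tfrac12\kappa_-(\chi_-,\chi_-).
\]
In $sj_+\approx\partial_+\Theta'$ we compare the terms containing $\nabla^+_{\partial_+}\chi_+$. The $\tau_+$ term contributes none, and we find
\begin{equation}
\alpha_+(\nabla^+_{\partial_+}\chi_+,\chi_+)=\kappa_+(\nabla^+_{\partial_+}\chi_+,\chi_+)+\mu(\nabla^+_{\partial_+}\chi_+,\chi_-).
\end{equation}
Thus $\mu=0$, and $\kappa_+$ is the restriction of $\alpha_+$ to $T^{01}_+\times T^{01}_+$, which is parallel. In the same way, $sj_-\approx\partial_-\Theta'$ shows that $\kappa_-$ is parallel. So $\Theta'\in\mathcal P$, which is \eqref{crit}. \qed

\medskip
When $\mathcal P=0$, the criterion and the possible topological actions involve the target only through its flux and $\mathcal J_1$. The earlier results fit into the theorem as follows.

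\smallskip\noindent
{\it a}) In type $0$, the spinor of \cite{Z} is $\overline\phi=e^{b+\beta}$ with $d\beta=0$. We take $C=b+\overline\beta$ and $u=\kappa=0$, by \eqref{homog}. Then $S_{\rm top}=-\frac12\int d^2z\,\overline\beta(\partial_+x,\partial_-x)$, as found there.

\noindent
{\it b}) If $H=0$, take $C_{ab}=\frac i2(K_{+ab}-K_{-ab})$. Then $g+C$ vanishes on $T_+^{01}\times T_-^{01}$, so $\Theta_C\in\mathcal P$. This gives the second topological action of \cite{Z}.

\noindent
{\it c}) Near a point where the type is locally constant, the generalized Darboux theorem \cite{Gu} gives $\phi=\Omega\wedge e^C$ with $dC=H$. The model therefore splits near every such point. This is the on shell, patchwise form of the extension expected in \cite{Hull}.

\noindent
{\it d}) If $[H]\neq0$, the model never splits. In that case no patchwise construction, including that of \cite{Hull}, can be improved to one with a global $\Psi$.

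\section{Compact anomaly free targets split}

Let $M$ be compact and anomaly free. Let $\Omega$ be the lowest component of $\phi$ that is not identically zero. Its degree $k$ is the generic type.

\begin{theorem}\label{T2}
Assume one of the following:
\begin{itemize}
\item[(i)] $\dim_{\mathbb R}M\le6$;
\item[(ii)] $k\le1$;
\item[(iii)] $K_+$ or $K_-$ satisfies the $\partial\bar\partial$--lemma, for instance because it admits a Kaehler metric.
\end{itemize}
Then $\mathcal J_1$ has constant type, and $\phi=\Omega\wedge e^C$ for a global $2$--form $C$ with $dC=H$. Hence the $B$ model splits, with $u=0$ in \eqref{sol}.
\end{theorem}

We first recall the Hodge theory of \cite{GuH}. Identify $\overline L_\pm$ with $L_\pm^*$ by the pairing $\xi(Y)+\zeta(X)$. The Clifford action $v\mapsto v\cdot\phi$ identifies $\wedge^pL_+^*\otimes\wedge^qL_-^*$ with a bundle $U_{p,q}$ of forms. Put $U_j=\bigoplus_{p+q=j}U_{p,q}$. Then
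\begin{equation}
d_H=\delta_++\delta_-+\delta_+'+\delta_-',\qquad\delta_\pm(v\cdot\phi)=(s_\pm v)\cdot\phi ,
\end{equation}
where $\delta'_+$ lowers $p$ and $\delta_-'$ lowers $q$. We put $\delta=\delta_++\delta_-$. We need two facts.

\smallskip\noindent
(H1) There is a positive inner product for which the $U_{p,q}$ are orthogonal and $\delta'_\pm$ is, up to sign, the adjoint of $\delta_\pm$. The Laplacians of $d_H$, $\delta$ and $\delta_\pm$ are proportional. So there is a single harmonic projection, and it preserves the bidegree.

\noindent
(H2) The integrated Mukai pairing $(\alpha,\beta)$ descends to $d_H$ cohomology. Exterior multiplication by a homogeneous form can be moved across it, up to sign. The number $(\alpha,\overline\beta)$ is zero if $\alpha,\beta$ have different bidegrees. On each $U_{p,q}$ it is a non zero constant times the inner product, because the generalized Hodge star acts there as a scalar.

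\smallskip
A closed section $f\phi$ of $U_0$ has $d_Lf=0$. Then $f$ is $K_+$ holomorphic, hence constant.

Call a $j$--form $\theta$ \emph{transverse} if $i_X\theta=0$ for all $X\in\Delta$. Such a form has type $(j,0)$ for both $K_\pm$ and lies in $\wedge^jL$. Therefore $\theta\wedge$ maps $U_l$ to $U_{l-j}$, and $\overline\theta\wedge\phi=(\pi^*\overline\theta)\cdot\phi$ lies in $U_j$. If $\theta$ is closed, $\theta\wedge$ commutes up to sign with $d_H$, and so with $\delta$.

Call a closed transverse $\theta$ a \emph{factor} if $\phi=\theta\wedge\rho$ for some $\delta$ closed section $\rho$ of $U_j$. We may then take $\rho$ harmonic, since $\theta\wedge\delta\rho'=\pm\delta(\theta\wedge\rho')=0$ for $\rho'$ in $U_{j-1}$.

\begin{lemma}
A closed transverse form which is not a factor is $\partial$ exact for both $K_+$ and $K_-$. In particular, every non zero closed transverse form of degree $0$ or $1$ is a factor.
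\end{lemma}

\emph{Proof.} The form $\overline\theta\wedge\phi$ is closed and lies in $U_j$. Suppose first that its harmonic part vanishes. Then it is $\delta$ exact, that is, $\pi^*\overline\theta=d_Lv$. Restricting to $L_\pm$ shows that $\overline\theta$ is $\bar\partial$ exact for $K_\pm$.

Otherwise, let $\rho$ be a non zero bidegree component of the harmonic part. By (H2),
\[
(\theta\wedge\rho,\overline\phi)=\pm(\rho,\theta\wedge\overline\phi)\ne0 .
\]
So $\theta\wedge\rho$ is a non zero closed section of $U_0$. It is therefore a non zero constant times $\phi$, and $\theta$ is a factor.

For the last claim, a closed form $\partial f$ has $f$ pluriharmonic, hence constant. \qed

\medskip
\emph{Proof of Theorem \ref{T2}.} The lowest components of the equations $d_H\phi=0$ and $L\cdot\phi=0$ say that $\Omega$ is closed and transverse. We claim that it is a factor.

In case (ii) this is the lemma. In case (iii), a closed $\partial$ exact $(k,0)$--form is $\partial\bar\partial$ exact and hence zero, so the lemma applies again. If $k=n$, then $K_+=K_-$ is parallel for $\nabla^+$ and $\nabla^-$. It is then parallel for their mean, the Levi--Civita connection, and we are in case (iii). This leaves only $n=3$, $k=2$ of case (i), which is treated in appendix B.

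Thus $\phi=\Omega\wedge\rho$ with $d_H\rho=0$. Since $\phi$ has no zeros, neither has $\Omega$, and the type is constant. The degree $0$ component of $\rho$ is $1$. If $C$ is its degree $2$ component, the degree $3$ part of $d_H\rho=0$ reads $dC=H$.

At any point, $\phi=\Omega\wedge e^B$ for some $B$. Comparing components of degree $k+2$ gives $\Omega\wedge(B-C)=0$. Hence $\phi=\Omega\wedge e^C$, and \eqref{homog} and Theorem \ref{T1} apply. \qed

\section{Type jumping}

Let $\sigma$ be a holomorphic Poisson structure on a complex manifold. It defines the generalized complex structure
\[
L_\sigma=T^{01}\oplus\{\zeta+\sigma\zeta:\ \zeta\in T^{*10}\}.
\]
We say that a biHermitian structure is \emph{modelled on} $\sigma$ if $L_{C_0}=L_\sigma$ for some primitive $C_0$ of $H$.

Such structures were found on $\mathbb{CP}^2$ by Hitchin \cite{Hitchin}. By Goto's stability theorem \cite[Thm. 3.1]{Goto}, a compact Kaehler manifold with a holomorphic Poisson structure $\sigma$ carries biHermitian structures modelled on $t\sigma$ for all small $t$. They form an analytic family, which reduces to the Kaehler structure at $t=0$.

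In holomorphic coordinates put $e_i=dz_i+\sum_m\sigma_{im}\partial_m$. Then $[e_i,e_j]=\sum_m\partial_m\sigma_{ij}\,e_m$. For a $1$--cochain $u$ with $u_i=u(e_i)$ we get
\begin{subequations}\label{poisson}
\begin{align}
\Theta_{C_0}(e_i,e_j)&=-\sigma_{ij},\\
d_Lu(e_i,e_j)&=\sum_m\big(\sigma_{im}\partial_mu_j-\sigma_{jm}\partial_mu_i-u_m\partial_m\sigma_{ij}\big).
\end{align}
\end{subequations}
Moreover, $\Theta_{C_0}$ vanishes when one of its arguments is in $T^{01}$.

Let $V$ be a holomorphic vector field and put $u(X+\xi)=\xi(V)$. The right hand side of (\ref{poisson}b) is then $-(\mathcal L_V\sigma)_{ij}$, and the other components of $d_Lu$ vanish. So the model splits whenever $\mathcal L_V\sigma=\sigma$ for some $V$.

\begin{theorem}\label{T3}
(i) Consider a biHermitian structure on $\mathbb{CP}^2$ modelled on $\sigma\neq0$, and let $D$ be the cubic curve $\sigma=0$. The $B$ model splits if and only if $D$ is singular and has no node.

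(ii) There are biHermitian structures on $\mathbb C^2$ and on $\mathbb C^3$ for which the $B$ model splits on no neighbourhood of the origin. The one on $\mathbb C^3$ is anomaly free.
\end{theorem}

\emph{Proof of (i).} Up to projective equivalence, the singular cubics without nodes are (see e.g. \cite{Pym})
\[
Z_0^3+Z_1^2Z_2,\quad Z_1(Z_0^2+Z_1Z_2),\quad Z_0Z_1(Z_0+Z_1),\quad Z_0^2Z_1,\quad Z_0^3 .
\]
Each is an eigenvector, with non zero eigenvalue, of a traceless diagonal matrix. One can take $(1,4,-5)$ for the first, $(0,1,-1)$ for the second and $(1,1,-2)$ for the others. Holomorphic bivectors and cubic forms are the same $SL(3,\mathbb C)$ module. So there is a $V$ with $\mathcal L_V\sigma=\sigma$, and the model splits.

Conversely, suppose that the model splits. A non zero parallel $(0,2)$--form would force $c_1(T^{10}_+)=0$ or $c_1(T^{10}_-)=0$. This is excluded, since $c_1^2$ equals twice the Euler number plus three times the signature, which is $6\pm3$. Thus $\mathcal P=0$, and $\Theta_{C_0}+\pi^*B=d_Lu$ for some closed $2$--form $B$ on $\mathbb{CP}^2$.

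On the complement of $D$ the anchor is an isomorphism. It takes $d_L$ to $d$ and $\Theta_{C_0}$ to the meromorphic form $\varpi=\pm\sigma^{-1}$. The form $B$ is exact there, because its class is a multiple of the first Chern class of the anticanonical bundle, which $\sigma$ trivializes. Hence all periods of $\varpi$ vanish.

If $D$ is smooth, the residue of $\varpi$ is a non zero holomorphic $1$--form on $D$. Then $\varpi$ has a non zero period on the tube over some cycle of $D$. At a node, $\varpi=f\,dz_1\wedge dz_2/(z_1z_2)$ with $f(0)\ne0$, and a small torus gives the period $(2\pi i)^2f(0)$. Both cases are therefore excluded.

\medskip
\emph{Proof of (ii).} On $\mathbb C^2$ take $\sigma=z_1z_2\,\partial_1\wedge\partial_2$. On $\mathbb C^3$ take the sum of this expression over the cyclic permutations of $1,2,3$. These Poisson structures extend to $\mathbb{CP}^n$. We apply Goto's theorem to the Fubini--Study metric, fix a small $t\ne0$, and restrict to $\mathbb C^n$.

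The curvature operators of the Fubini--Study metric at the origin span $\mathfrak u(n)$. They have no common kernel on $(0,2)$--forms. This is an open condition, so it persists for $\nabla^\pm$ when $t$ is small. Hence $\mathcal P=0$ on every connected neighbourhood of the origin.

A splitting would thus give $\Theta_{C_0}+\pi^*B=d_Lu$ near the origin, with $B$ and $u$ smooth. We evaluate this on $(e_1,e_2)$ and take the Taylor coefficient of $z_1z_2$. The term $\pi^*B$ vanishes to fourth order, so the left hand side gives $-t$. By (\ref{poisson}b), the right hand side gives
\[
t(\partial_2u_2+\partial_1u_1)(0)-t(\partial_1u_1+\partial_2u_2)(0)=0 .
\]
This is a contradiction.

Finally, on $\mathbb C^3$ the pure spinor of $L_{t\sigma}$ is $t\,d(z_1z_2z_3)+dz_1\wedge dz_2\wedge dz_3$. It is closed and has no zeros, so this target is anomaly free. \qed

\medskip
The five cubics of part (i) give compact targets which split although their type jumps. Part (ii) shows that the patchwise splitting does not extend to all points of type jumping. It also shows that compactness cannot be dropped from Theorem \ref{T2}.

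The negative statements remain true if $S_{\rm top}=\int x^*\omega$ is only required to be BRST invariant. Invariance means that $d\omega$ is transverse. A transverse $3$--form vanishes where the type is at most $2$, and in our examples this is a dense set.

Failure to split does not mean that the theory is not topological. By \eqref{master}, it means that the action contains the descendant of a non trivial observable, which cannot be traded for the pull--back of a closed form.

\appendix

\section{Calculation of the descendants}

On odd vectors, $C$ and $H$ are symmetric and $g$ is antisymmetric. From \eqref{vars} one reads off
\begin{equation}\label{onx}
s\chi=0,\qquad s_\pm\psi_\pm+h_\pm\chi_\pm=\partial_\pm x,\qquad s_\mp\psi_\pm+h_\pm\chi_\mp=0 .
\end{equation}
Consequently, for $\epsilon=\pm$ and any of the four derivations $\mathsf a$,
\begin{subequations}\label{cov}
\begin{align}
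\nabla^\epsilon_{s_\pm}\chi_\pm&=\tfrac\epsilon2H^\sharp(\chi_\pm,\chi_\pm),\\
\nabla^\epsilon_{s_\pm}\psi_\pm+\nabla^\epsilon_{h_\pm}\chi_\pm&=\partial_\pm x+\epsilon H^\sharp(\psi_\pm,\chi_\pm),\\
\nabla^\epsilon_{\mathsf a}\partial_+x&=\nabla^{-\epsilon}_{\partial_+}(\mathsf ax).
\end{align}
\end{subequations}

The terms involving $C$ require only \eqref{onx} and $H_{abc}=\partial_aC_{bc}+\partial_bC_{ca}+\partial_cC_{ab}$. They give
\begin{align}
\tfrac12h_+C(\chi,\chi)+sC(\psi_+,\chi)&=C(\partial_+x,\chi)+\tfrac12H(\psi_+,\chi,\chi),\label{C1}\\
h_-C(\partial_+x,\chi)+sC(\partial_+x,\psi_-)&=C(\partial_+x,\partial_-x)-H(\partial_+x,\psi_-,\chi)\label{C2}\\
&\qquad+\partial_+C(\psi_-,\chi).\nonumber
\end{align}

To differentiate the metric terms we may use either of $\nabla^\pm$. We choose the one for which (\ref{vars}d) removes one term of the Leibniz rule. Using $\nabla^-$ in the first line below and $\nabla^+$ in the other two, we obtain
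\begin{align}
h_+g(\chi_+,\chi_-)+s_+g(\psi_+,\chi_-)&=g(\partial_+x,\chi_-)-H(\psi_+,\chi_+,\chi_-),\label{g1}\\
s_-g(\psi_+,\chi_-)&=-\tfrac12H(\psi_+,\chi_-,\chi_-),\label{g2}\\
s\,g(\psi_+,\chi_+)&=g(\partial_+x,\chi_+)+\tfrac12H(\psi_+,\chi_+,\chi_+).\label{g3}
\end{align}
The last line also uses (\ref{vars}b) and $g(\Lambda_+\xi,\chi_+)=g(\xi,\chi_+)$. Add \eqref{C1}, \eqref{g1} and \eqref{g2}, and subtract \eqref{g3}. The $H$ terms cancel, and the result is \eqref{id1}.

For the second identity abbreviate $\nabla=\nabla^-_{\partial_+}$. Using $\nabla^+$ and \eqref{cov},
\begin{align}
h_-g(\partial_+x,\chi_-)+s_-g(\partial_+x,\psi_-)
={}&g(\nabla\psi_-,\chi_-)+g(\nabla\chi_-,\psi_-)\nonumber\\
&+g(\partial_+x,\partial_-x)+H(\partial_+x,\psi_-,\chi_-)\nonumber\\
={}&\partial_+g(\psi_-,\chi_-)-2g(\psi_-,\nabla\chi_-)\label{g4}\\
&+g(\partial_+x,\partial_-x)+H(\partial_+x,\psi_-,\chi_-).\nonumber
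\end{align}
Next, using $\nabla^-$ for the $s_+$ term and $\nabla^+$ for the $h_-$ term,
\begin{align}
s_+g(\partial_+x,\psi_-)-h_-g(\partial_+x,\chi_+)
&=g(\nabla^+_{\partial_+}\chi_+,\psi_-)-g(\nabla\psi_-,\chi_+)\nonumber\\
&=-\partial_+g(\psi_-,\chi_+)+H(\partial_+x,\psi_-,\chi_+).\label{g5}
\end{align}
In the sum of \eqref{C2}, \eqref{g4} and \eqref{g5} the $H$ terms cancel again, and the result is \eqref{id2}.

The same method gives $s\,g(\chi_+,\chi_-)=-\frac16H(\chi,\chi,\chi)$, because $H(\chi_\pm,\chi_\pm,\chi_\pm)=0$. This confirms that $s\Theta_C=0$.

\section{Type 2 in real dimension six}

Let $M$ be compact and anomaly free, with $n=3$ and $k=2$. Suppose that $\Omega$ is not a factor. By the lemma, $\Omega=\partial\gamma$ for $K_+$. By type and Stokes' theorem, every closed $K_+$ $(1,1)$--form $\nu$ then satisfies
\begin{equation}\label{stokes}
\int_M\nu\wedge\Omega\wedge\overline\Omega=\int_M\nu\wedge d\gamma\wedge\overline\Omega=0 .
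\end{equation}
We shall construct a $\nu$ which violates this.

\medskip\noindent
\emph{1. Every closed transverse $1$--form vanishes.}

Let $\theta\ne0$ be one. By the lemma, $\phi=\theta\wedge(u\cdot\phi)$, with $u=Y+\zeta$ a section of $\overline L$ and $u\cdot\phi$ harmonic. As $\theta\wedge\phi=0$, this says that $\theta(Y)=1$.

The $1$--form component $\theta'=i_Y\Omega$ of $u\cdot\phi$ is closed and transverse, and $\Omega=\theta\wedge\theta'$. So $\theta'\neq0$. The lemma gives a second $d_L$ closed section $u'=Y'+\zeta'$, with $\theta'(Y')=1$. Since $\theta'(Y)=0$, the $d_L$ closed cochain $u\wedge u'$ satisfies $\Omega\wedge((u\wedge u')\cdot\phi)=\pm\phi$. Then $\Omega$ is a factor, contrary to assumption.

\medskip\noindent
\emph{2. Adapted coordinates.}

The type has constant parity and lies between $2$ and $3$, so it is $2$ everywhere. Hence $K_+=K_-$ on a subbundle of real rank four, and $K_+=-K_-$ on its orthogonal complement. In particular the $K_\pm$ commute.

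By \cite{GHR,AG}, there are then local $K_+$ holomorphic coordinates $(z_1,z_2,y)$ such that $(z_1,z_2,\bar y)$ are $K_-$ holomorphic. The metric is block diagonal in $z$ and $y$, and coordinate changes have the form $z'(z)$, $y'(y)$. The form $\Omega$ is a nowhere vanishing multiple of $dz_1\wedge dz_2$.

The local function $\lambda=\log g_{y\bar y}$ changes on overlaps by $\varphi(y)+\overline{\varphi(y)}$, with $\varphi$ holomorphic. So
\[
F=d(\partial_{\bar y}\lambda\,d\bar y)
\]
is a global closed form, and $F\wedge F=0$. The $dz$ and $d\bar z$ parts of $d\lambda$ are global $1$--forms. Therefore $\overline F$ is cohomologous to $-F$, and $F$ is cohomologous to the $K_+$ $(1,1)$--form $\partial\bar\partial\lambda$. By \eqref{stokes}, $\int F\wedge\Omega\wedge\overline\Omega=0$.

\medskip\noindent
\emph{3. A form with no harmonic part.}

The difference $\delta_+(\lambda\phi)-\partial_{\bar y}\lambda\,d\bar y\wedge\phi$ is global. Indeed, it corresponds to the cochain which equals the $d\bar z$ part of $d\lambda$ on $L_+$ and vanishes on $L_-$. Hence $\varrho=d_H\delta_+(\lambda\phi)$ is a global closed form, cohomologous to $F\wedge\phi$. It lies in $U_{0,0}\oplus U_{1,1}$, and its $U_{1,1}$ component is $\delta_-\delta_+(\lambda\phi)$.

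Write its harmonic part as $c\phi+\eta$, with $\eta$ in $U_{1,1}$. By (H2) and step 2,
\[
c\,(\phi,\overline\phi)=(F\wedge\phi,\overline\phi)=\pm\int F\wedge\Omega\wedge\overline\Omega=0 .
\]
So $c=0$. As $F\wedge\overline F$ is exact, it follows that
\[
(\eta,\overline\eta)=\pm(F\wedge\overline F\wedge\phi,\overline\phi)=0 .
\]
By (H2), $\eta=0$. Thus $\varrho$ has no harmonic part.

\medskip\noindent
\emph{4. A closed local spinor.}

The form $\alpha=\delta_-\delta_+(\lambda\phi)$ is killed by $\delta_+$ and $\delta_-$ and has no harmonic part. Let $G$ be the common Green operator of $\delta_\pm$. From $d_H^2=0$ and (H1), $\delta_+$ anticommutes with $\delta_-^*$. Therefore
\[
\alpha=\delta_-\delta_-^*G\,\delta_+\delta_+^*G\alpha=\delta_-\delta_+(f\phi)
\]
for a global complex function $f$.

Put $w=\lambda-f$. Then $d_H\delta_+(w\phi)=\varrho-d_H\delta_+(f\phi)$ is a closed section of $U_0$, hence a constant times $\phi$. It has no harmonic part, so
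\begin{equation}\label{closedw}
d_H\delta_+(w\phi)=0 .
\end{equation}

\medskip\noindent
\emph{5. The contradiction.}

On overlaps, the local forms $\delta_+(w\phi)$ differ by $d\overline\varphi\wedge\phi$, which starts in degree $3$. Their $1$--form components therefore define a global form. It equals $i_Y\Omega$, where $2Y$ is the $K_+$ $(1,0)$ part of the gradient of $w$. This form is transverse, and it is closed by \eqref{closedw}. By step 1 it vanishes, that is, $\partial_{\bar z_i}w=0$.

It follows that $\delta_+(w\phi)=\partial_{\bar y}w\,d\bar y\wedge\phi$, and \eqref{closedw} gives $\partial_y\partial_{\bar y}w=0$. So $w$ is annihilated by the real elliptic operator $g^{i\bar\jmath}\partial_{z_i}\partial_{\bar z_j}+g^{y\bar y}\partial_y\partial_{\bar y}$. Its imaginary part $-\mathrm{Im}\,f$ is a global function, hence constant by the maximum principle. Its real part is then independent of $z$ and $\bar z$.

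Thus $\nu=ie^{\mathrm{Re}\,w}dy\wedge d\bar y$ is a global closed $(1,1)$--form, and $\nu\wedge\Omega\wedge\overline\Omega$ is a volume form. This contradicts \eqref{stokes}. Hence $\Omega$ is a factor, which completes the proof of Theorem \ref{T2}.

\end{document}
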